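\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthrm}{Theorem}
\renewcommand{\themainthrm}{\Alph{mainthrm}}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmrk}[equation]{Remark}
\newtheorem{exmpl}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\newcommand{\Fb}{\bar F}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\Asm}{A_{\mathrm{sm}}}
\newcommand{\Alog}{A_{\log}}
\DeclareMathOperator{\im}{im}
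\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\OS}{OS}

\title{The Mayer--Vietoris Model Of An Arrangement Complement\\
Via The $\partial\db$-Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zakharov proved that if a finite family of subvarieties of a smooth compact
complex variety has smooth intersections, then the first page of its
Mayer--Vietoris spectral sequence is a functorial rational model of the
complement. We give a short proof of this theorem and of its version for
lattices. Cohomology with supports is represented by ideals in one commutative
algebra of forms. These ideals satisfy the $\partial\db$-lemma, which settles
the complex case, and an explicit formula then gives the rational case together
with its functoriality. The argument needs no mixed Hodge diagrams, minimal
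models or $\infty$-categories.
\end{abstract}

\section*{Introduction}
\subsection*{Main results}

\begin{dfn*}
An \emph{arrangement} $(X,Z_*)$ consists of a smooth compact variety $X$ over
$\C$ and closed subvarieties $Z_i\subset X$, indexed by a finite set $N$, for
which every $Z_I=\bigcap_{i\in I}Z_i$ is smooth in its reduced structure. Here
$Z_\emptyset=X$. Its \emph{complement} is $U=X-\bigcup_i Z_i$.
A \emph{morphism} $(X',Z'_*)\to(X,Z_*)$ is a regular map $f\colon X'\to X$
together with a map $\sigma\colon N\to N'$ such that
$f^{-1}Z_i\subset Z'_{\sigma(i)}$ for all $i$.
\end{dfn*}

Write $\APL$ for Sullivan's functor of rational polynomial forms. A model of
$U$ is a cdga joined to $\APL(U)$ by quasi-isomorphisms. Finite dimensional
models were found by Morgan \cite{Mo} for normal crossing divisors, by Kriz
\cite{Kr} for configuration spaces, and by Dupont \cite{Du} for hypersurfaces
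which meet like hyperplanes. The general case is the main theorem of
Zakharov's paper \cite{Za}, and the purpose of this work is to reprove it.

Let $\Lambda$ be the Grassmann algebra on generators $\nu_i$, $i\in N$, of
degree $-1$. Let $\nu_I$ be the monomial attached to $I\subset N$, and let
$\iota_i$ be the derivation $\partial/\partial\nu_i$. Put
$H^*_Z(X)=H^*(X,X-Z;\Q)$. For $J\subset I$ let
$g_{JI}\colon H^*_{Z_I}(X)\to H^*_{Z_J}(X)$ be the map which enlarges the support.

\begin{mainthrm}[Zakharov]\label{thrm:A}
Every arrangement has a multiplicative second quadrant spectral sequence
$E_r^{pq}\Rightarrow H^{p+q}(U;\Q)$ for which the following holds.
\begin{enumerate}
\item Its first page is the cdga
\[
E_1=\bigoplus_{I\subset N}H^*_{Z_I}(X)\otimes\nu_I,\qquad
d_1=\sum_{i\in I}g_{I-\{i\},I}\otimes\iota_i ,
\]
with $H^q_{Z_I}(X)\otimes\nu_I$ in bidegree $(-|I|,q)$. The multiplication
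comes from the cup products
$H^*_{Z_I}(X)\otimes H^*_{Z_J}(X)\to H^*_{Z_{I\cup J}}(X)$ and from $\Lambda$.
\item The pages $(E_r,d_r)$, $r\ge1$, are functorial in $(X,Z_*)$.
\item $E_2=E_\infty$.
\item There are quasi-isomorphisms of rational cdga's
\[
\APL(U)\longleftarrow R\longrightarrow E_1
\]
in which $R$ and both arrows are functorial in $(X,Z_*)$.
\end{enumerate}
\end{mainthrm}

A morphism $(f,\sigma)$ acts on $E_1$ by $f^*$ and by
$\nu_i\mapsto\nu_{\sigma(i)}$. In particular the model is equivariant for any
group of symmetries of the arrangement.

If the intersections are indexed by a locally geometric poset $L$, then
$\Lambda$ can be replaced by the Orlik--Solomon algebra $\bigoplus_x\OS_x$. The
definitions are recalled in Section~\ref{sect:lattice}.

\begin{mainthrm}[Zakharov]\label{thrm:B}
For a locally geometric arrangement $[X,L]$ there are functorial
quasi-isomorphisms of rational cdga's
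\[
\APL(U)\longleftarrow R\longrightarrow
E_1(L)=\bigoplus_{x\in L}H^*_{L_x}(X)\otimes\OS_x .
\]
\end{mainthrm}

The proof in \cite{Za} constructs a mixed Hodge diagram of sheaves whose weight
spectral sequence begins with $E_1$. This takes the Thom--Whitney construction
of Navarro Aznar \cite{Na}, a \v{C}ech complex with a modified product, and a
homological M\"obius inversion. The proof then invokes the $E_1$-formality
theorem of Cirici and Horel \cite{CH20}. That theorem rests on a monoidal
$\infty$-categorical form of Beilinson's equivalence, on descent of splittings,
and on Hinich's rectification theorem. More recently Cirici and Horel
\cite{CH26} used Frobenius weights to treat admissible arrangements of equal
codimension over $\Q_\ell$.

None of these tools appears below. The argument has three steps.
\begin{enumerate}
\item The polynomial forms on $X$ which vanish outside $Z_i$ make up an ideal.
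The Koszul algebra $T$ of these ideals is a commutative model of $U$, and the
spectral sequence is that of the double complex $T$.
\item Over $\C$ we replace these ideals by ideals of logarithmic forms that
depend on parameters in a bigraded interval. Their intersections satisfy the
$\partial\db$-lemma, so the usual proof of the formality of K\"ahler manifolds
joins $T\otimes\C$ to $E_1\otimes\C$.
\item A functorial formula, Proposition~\ref{prop:descent}, turns this complex
zig-zag into a rational one.
\end{enumerate}
From Hodge theory we quote only Deligne's mixed Hodge structure on cohomology
groups and the fact, due to Burgos, that smooth logarithmic forms compute its
Hodge filtration. Both statements are additive. Resolution of singularities
enters through them and nowhere else.

Several ingredients have earlier sources. Mayer--Vietoris complexes with
supports appear, in non-commutative form, in \cite{CLW,Za}.
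Lemma~\ref{lemma:ddbar} is due to Deligne, Griffiths, Morgan and Sullivan
\cite{DGMS}, and its functoriality was exploited in \cite{GNPR}. Logarithmic
forms are used to represent classes with supports in the theory of Green forms,
see \cite{BKK}. The bigraded interval is borrowed from Stelzig's pluripotential
homotopy theory \cite{St}. Descent of formality is known in many settings
\cite{Su,GNPR,CH20,Em}. Our formula for it combines the idea that formality is
a linear condition on the Euler derivation \cite{Ka,Ma} with the truncation
used in \cite[\S2]{CH20}. We have not seen this formula, or the algebra of
Section~\ref{sect:B}, elsewhere. The comparison of the spectral sequence with
the weight filtration of $H^*(U)$ is a separate theorem of \cite{Za}, which we
neither use nor reprove.

\subsection*{Organization of the work}
Section~\ref{sect:prelim} states the classical results that we need.
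Section~\ref{sect:formality} contains two lemmas of linear algebra. In
Section~\ref{sect:towards} we construct the two families of ideals and compare
them. Theorems~\ref{thrm:A} and~\ref{thrm:B} are proved in
Section~\ref{sect:main}.

\subsection*{Notation, conventions and terminology}
\begin{enumerate}
\item A cdga is unital, $\mathbb Z$-graded and bounded below, since $E_1$ may
have terms of negative degree. Signs follow the Koszul rule for the total degree.
\item We put $U_i=X-Z_i$, $U_I=\bigcap_{i\in I}U_i$ and
$V_I=\bigcup_{i\in I}U_i=X-Z_I$. So $U_\emptyset=X$ and $V_\emptyset=\emptyset$.
\item A \emph{bicomplex} is a complex vector space $K=\bigoplus_{a,b\ge0}K^{ab}$
with anticommuting differentials $\partial,\db$ of types $(1,0),(0,1)$. Its
cohomology is taken for $d=\partial+\db$. We write
$F^aK=\bigoplus_{a'\ge a}K^{a'*}$ and $\Fb^bK=\bigoplus_{b'\ge b}K^{*b'}$.
Both functors are exact.
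\item A \emph{double algebra} is a unital graded commutative algebra
$M=\bigoplus M^{pq}$, with $q\ge0$ and finitely many columns $p$, equipped with
anticommuting square zero derivations $\delta$ and $d$ of bidegrees $(1,0)$ and
$(0,1)$. Its $d$-cohomology $H_d(M)$ is again a double algebra, with $d=0$.
\item A morphism of double algebras is an \emph{equivalence} if it is bijective
on $H_d$. An equivalence identifies the spectral sequences of the column
filtrations from the first page on. Hence it is a quasi-isomorphism of the total
cdga's $(M,d+\delta)$.
\end{enumerate}

\section{Preliminaries on forms and Hodge structures}\label{sect:prelim}
This section lists everything that is quoted in the proof of
Theorem~\ref{thrm:A}, and draws one consequence.

\subsection{Polynomial forms}
For a smooth variety $V$ let $A_{\mathrm{dR}}(V)$ be the algebra of complex
$C^\infty$ forms. Let $\Asm(V)$ be the algebra of compatible families of complex
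$C^\infty$ forms on the smooth singular simplices of $V$.

\begin{thrm}[Sullivan; {\cite[\S10, Theorem 11.4]{FHT}}]\label{thrm:sullivan}\hfill
\begin{enumerate}
\item For simplicial sets $S'\subset S$ the restriction $\APL(S)\to\APL(S')$ is
onto. Its kernel computes $H^*(S,S';\Q)$, naturally in the pair, and the product
of forms induces the relative cup products.
\item The natural maps $\APL(V)\otimes\C\to\Asm(V)\leftarrow A_{\mathrm{dR}}(V)$
are quasi-isomorphisms of cdga's.
\end{enumerate}
\end{thrm}

\subsection{Logarithmic forms}

\begin{thrm}[Deligne]\label{thrm:deligne}\hfill
\begin{enumerate}
\item The cohomology of a pair of varieties has a functorial mixed Hodge
structure, and the long exact sequence of the pair consists of morphisms of
mixed Hodge structures \cite[8.3.8, 8.3.9]{De3}.
\item Mixed Hodge structures form an abelian category on which the steps
$F^a$, $\Fb^b$ of the Hodge filtration and of its conjugate are exact functors
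\cite[2.3.5]{De2}.
\item If $Z\subset X$ are both smooth and compact, then $H^n_Z(X)$ is pure of
weight $n$ \textup{(}by duality with the cohomology of $Z$, see
\cite{Fu}\textup{)}.
\end{enumerate}
\end{thrm}

By part 1 and excision, the Mayer--Vietoris sequence of two Zariski open sets is
also a sequence of mixed Hodge structures.

Let $\bar V$ be a smooth compactification of a smooth variety $V$ whose boundary
is locally given by $z_1\cdots z_k=0$. A form on $V$ is \emph{logarithmic} on
$\bar V$ if, near each boundary point, it is a polynomial in $\log|z_j|^2$,
$dz_j/z_j$ and $d\bar z_j/\bar z_j$ whose coefficients are $C^\infty$ forms on
$\bar V$. Let $\Alog(V)\subset A_{\mathrm{dR}}(V)$ be the directed union of these
algebras over all $\bar V$. It is a sub-bicomplex, and it is preserved by complex
conjugation and by pullback along regular maps, see \cite[\S5.3]{BKK}.

\begin{thrm}[Burgos, Deligne]\label{thrm:burgos}
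For all $a$ and $n$, the map $H^n(F^a\Alog(V))\to H^n(V;\C)$ is injective with
image $F^aH^n(V;\C)$. The same is true of $\Fb^a$.
\end{thrm}

Indeed, on each $\bar V$ the logarithmic forms are the sections of a complex of
fine sheaves which is $F$-filtered quasi-isomorphic to the holomorphic
logarithmic complex \cite[Theorem 2.1]{Bu}. The Hodge spectral sequence of the
latter degenerates \cite[3.2.13]{De2}. The case of $\Fb^a$ follows by
conjugation. For $a=0$ the theorem says that $\Alog(V)\to A_{\mathrm{dR}}(V)$ is
a quasi-isomorphism.

\begin{lemma}\label{lemma:mv}
Let $Q$ be one of $\Asm$, $\Alog$, $F^a\Alog$, $\Fb^a\Alog$. For Zariski open
subsets $V,W$ of a smooth variety, the total complex of
\[
Q(V\cup W)\longrightarrow Q(V)\oplus Q(W)\longrightarrow Q(V\cap W)
\]
is acyclic.
\end{lemma}
\begin{proof}
For $\Asm$ and $\Alog$ this is the Mayer--Vietoris theorem. Let $Q=F^a\Alog$ and
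let $\Phi^a$ be the homotopy fibre of the second arrow. The map
$H^n(Q(V\cup W))\to H^n(\Phi^a)$ is injective, because its composite with
$H^n(\Phi^a)\to H^n(\Phi^0)=H^n(V\cup W;\C)$ is injective by
Theorem~\ref{thrm:burgos}. The Mayer--Vietoris sequence stays exact after
applying $F^a$. Comparing it with the long exact sequence of $\Phi^a$ gives
$\dim H^n(\Phi^a)=\dim F^aH^n(V\cup W;\C)$. So the map is bijective. The case of
$\Fb^a$ is conjugate to this one.
\end{proof}

\section{Two formality lemmas}\label{sect:formality}
The first result of this section produces a zig-zag over $\C$. The second brings
it down to $\Q$.

\subsection{The \texorpdfstring{$\partial\db$}{ddbar}-lemma}

\begin{dfn}
A bicomplex $K$ is \emph{pure} if $H^n(F^aK)\oplus H^n(\Fb^bK)\to H^n(K)$ is
bijective whenever $a+b=n+1$.
\end{dfn}

\begin{lemma}[{\cite[\S\S5, 6]{DGMS}}]\label{lemma:ddbar}
If $K$ is pure, then the inclusion and the projection
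\[
(K,d)\longleftarrow(\ker\partial,\db)\longrightarrow(\ker\partial/\im\partial,\,0)
\]
are quasi-isomorphisms of complexes.
\end{lemma}
\begin{proof}
Let $x\in K^{ab}$ satisfy $\partial x=0$ and $x=\db u$ with $u\in K^{a,b-1}$.
The cocycle $x\in\Fb^b$ is cohomologous to $-\partial u\in F^{a+1}$, so it is
exact. Since $H^*(F^aK)$ and $H^*(\Fb^bK)$ inject into $H^*(K)$, we have
$x=dy=dz$ with $y\in F^a$ and $z\in\Fb^b$. By purity in degree $a+b-1$ we may
alter $y$ by a cocycle in $F^a$, and $z$ by a cocycle in $\Fb^b$, so that
$y-z=dw$. As $y^{a-1,b}=0$ and $z^{a,b-1}=0$, we get
\[
x=\db y^{a,b-1}=\db\partial w^{a-1,b-1}.
\]
This and the symmetric argument give
$\ker\partial\cap\im\db=\im\partial\db=\ker\db\cap\im\partial$.

The first equality shows that the projection is a chain map. The second shows
that $(\im\partial,\db)$ is acyclic. This complex is the kernel of the
projection and, up to a shift, the cokernel of the inclusion.
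\end{proof}

\subsection{Functorial descent}
Fix once and for all a decomposition $\C=\Q\oplus\m$ of rational vector spaces.

\begin{prop}\label{prop:descent}
Let $M$ be a double algebra over $\Q$ and put $H=H_d(M)$. Let
$\varphi\colon M\to H\otimes\C$ be a morphism of double algebras over $\Q$ such
that $\varphi(x)=[x]$ whenever $dx=0$. Then there are equivalences
\[
M\longleftarrow R\longrightarrow H
\]
of double algebras over $\Q$, functorial in the pair $(M,\varphi)$.
\end{prop}
\begin{proof}
Extend $\varphi$ $\C$-linearly to $M\otimes\C=M\oplus(M\otimes\m)$. For $k\ge0$
let $R_k^{pq}$ be the space of pairs
$(x,y)\in M^{pq}\oplus(M^{pq}\otimes\m)$ such that
\begin{equation}\label{eq:R}
\varphi(y)=(k-q)\,\varphi(x).
\end{equation}
For $q=k$ we require in addition that $dx=dy=0$, and for $q>k$ we put
$R_k^{pq}=0$. Let $d$ and $\delta$ act componentwise. They preserve $R_k$,
because $\varphi d=0$ and $\varphi\delta=\delta\varphi$. Define products
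$R_k\otimes R_{k'}\to R_{k+k'}$ by the rule for a square zero extension,
\[
(x,y)(x',y')=(xx',\ xy'+yx').
\]
Condition \eqref{eq:R} is preserved, since
$\varphi(xy'+yx')=(k'-q'+k-q)\,\varphi(xx')$. If $q+q'=k+k'$, then both factors
are closed and so is their product. Thus $R=\bigoplus_kR_k$ is a double algebra.

The map $R\to M$ is $(x,y)\mapsto x$. The map $R\to H$ sends
$(x,y)\in R_k^{pq}$ to $[x]$ if $q=k$ and to $0$ if $q<k$. Both are morphisms of
double algebras, functorial in $(M,\varphi)$. It remains to compute $H_d(R_k)$
in degrees $q\le k$.

For a cocycle $(x,y)$, condition \eqref{eq:R} reads $[y]=(k-q)[x]$. The left side
lies in $H\otimes\m$ and the right side lies in $H$. So the condition says that
\[
[y]=0\quad\text{and}\quad(k-q)[x]=0 .
\]
Suppose that $[x]=0$ as well, and write $(x,y)=(dx',dy')$. The error
$\varphi(y')-(k-q+1)\varphi(x')$ lies in $H\oplus(H\otimes\m)$. Since
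$k-q+1\ne0$, we can cancel it by adding cocycles to $x'$ and $y'$. Then
$(x',y')\in R_k$, so $(x,y)$ is exact in $R_k$.

Therefore $H_d(R_k)$ vanishes in degrees $q\ne k$, and $(x,y)\mapsto[x]$ maps it
isomorphically onto $H^{*k}$ in degree $k$. Summing over $k$ shows that both
maps are equivalences.
\end{proof}

\section{Towards the complement}\label{sect:towards}
Here we build two models of the system of groups $H^*_{Z_I}(X)$. The first is
rational and the second is bigraded. To allow induction, in this section $X$ is
any smooth variety and the $Z_i$ are any closed subvarieties. Once an index $i$
is chosen, a prime marks the objects attached to the variety $U_i$ and its
subvarieties $Z_j\cap U_i$, $j\ne i$.

\subsection{The Koszul algebra}
Let $A$ be a non-negatively graded cdga with dg ideals $A_i$, $i\in N$. Put
$A_I=\bigcap_{i\in I}A_i$ and $A_\emptyset=A$. Since
$A_IA_J\subset A_{I\cup J}$, the subspace
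\[
\Kos(A)=\bigoplus_{I\subset N}A_I\otimes\nu_I\ \subset\ A\otimes\Lambda
\]
is a double algebra, with $d$ coming from $A$, with $\delta=\sum_i\iota_i$, and
with $\nu_i$ in bidegree $(-1,0)$. A cdga map which sends the $i$-th ideal into
the $\sigma(i)$-th ideal for every $i$ induces a morphism of these double
algebras, with $\nu_i\mapsto\nu_{\sigma(i)}$.

From now on $A=\APL(X)$ and $A_i=\ker(\APL(X)\to\APL(U_i))$. We put $T=\Kos(A)$.
This is functorial for morphisms $(f,\sigma)$.

\begin{prop}\label{prop:koszul}\hfill
\begin{enumerate}
\item The restriction $\APL(V_I)\to A/A_I$ is a quasi-isomorphism, and
$(H_d(T),\delta)$ is the cdga $E_1$ of Theorem~\ref{thrm:A}.
\item Restriction to $U$ is a functorial quasi-isomorphism of cdga's
$(T,d+\delta)\to\APL(U)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. We have $A/A_I=\APL(\bigcup_{i\in I}\Sing U_i)$. By the theorem on small
simplices, the inclusion of $\bigcup_{i\in I}\Sing U_i$ in $\Sing V_I$ is a
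homology isomorphism. So $H^*(A_I)=H^*_{Z_I}(X)$, and
Theorem~\ref{thrm:sullivan} identifies the products and the maps $g_{JI}$.

2. Choose $i\in N$. Restriction to $U_i$ kills $A_I$ when $i\in I$, so it defines
a morphism $T\to T'$. For $i\notin I$ the map $A_I\to A'_I$ has kernel
$A_{I\cup\{i\}}$. It is also onto: extend a form in $A'_I$ by zero to the
$\Sing U_j$, $j\in I$, and then arbitrarily to $\Sing X$. Hence $T\to T'$ is onto,
with kernel
\[
\bigoplus_{I\not\ni i}A_{I\cup\{i\}}\otimes(\Q\,\nu_I\oplus\Q\,\nu_i\nu_I).
\]
Multiplication by $\nu_i$ preserves the kernel and contracts it, because
$(d+\delta)\nu_i=1$. Removing the indices one at a time, we arrive at $\APL(U)$.
\end{proof}

\subsection{Forms with parameters}\label{sect:B}
Let $\Omega$ be the free graded commutative $\C$-algebra on the elements
\[
t_j,\quad\partial t_j,\quad\db t_j,\quad\partial\db t_j\qquad(j\in N)
\]
of types $(0,0),(1,0),(0,1),(1,1)$. The derivations $\partial$ and $\db$ act as
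the notation indicates and make $\Omega$ a bicomplex. We have
$\Omega=\bigoplus_{J\subset N}\Omega_J$, where $\Omega_J$ is spanned by the
monomials in which exactly the indices $j\in J$ occur. For each $j$ the span of
the four generators is acyclic for each of $\partial$, $\db$ and $d$. So are its
positive symmetric powers. Hence $\Omega_J$ is acyclic for all three
differentials when $J\ne\emptyset$.

\begin{dfn}
For $Q=\Asm$ or $Q=\Alog$ let
\[
B=B(Q)=\bigoplus_{J\subset N}Q(U_J)\otimes\Omega_J .
\]
This is a cdga: the product of the summands $J$ and $J'$ is obtained by
restricting to $U_{J\cup J'}$ and multiplying. For $i\in N$ let
$e_i\colon B\to B'$ be the cdga map which restricts the coefficients to $U_i$,
sends $t_i$ to $1$, and sends $\partial t_i,\db t_i,\partial\db t_i$ to $0$.
Put $B_i=\ker e_i$ and $B_I=\bigcap_{i\in I}B_i$.
\end{dfn}

In words, a coefficient may be singular along $Z_j$ provided that its monomial
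involves the index $j$. For $Q=\Alog$ the algebra $B$ is a bicomplex and the
$B_I$ are sub-bicomplexes.

A morphism $(f,\sigma)$ acts on $B$ by $f^*$ and $t_j\mapsto t_{\sigma(j)}$. The
composite of this map with $e_{\sigma(i)}$ restricts all coefficients through
$U_i$ and sets $t_i=1$, so it factors through $e_i$. Thus the $i$-th ideal goes
into the $\sigma(i)$-th, and $\Kos(B)$ is functorial.

By definition $B/B_I$ embeds in the product of the targets of the $e_i$,
$i\in I$. For $\omega\in Q(V_I)$ the expression
$\omega\cdot\bigl(1-\prod_{i\in I}(1-t_i)\bigr)$ defines an element of $B$,
because each of its monomials contains some $t_i$ with $i\in I$. Its image under
$e_i$ is $\omega|_{U_i}$ for every $i\in I$. So we obtain a chain map
$Q(V_I)\to B/B_I$. It fits into a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
Q(X)\arrow[r]\arrow[d]&Q(V_I)\arrow[d]\\
B\arrow[r]&B/B_I,
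\end{tikzcd}
\end{equation}
in which the left arrow is the inclusion of the summand $J=\emptyset$. For
$Q=\Alog$ this is a square of bicomplexes.

\begin{lemma}\label{lemma:square}
The vertical arrows in \eqref{eq:square} are quasi-isomorphisms. For $Q=\Alog$
they remain so after applying $F^a$ or $\Fb^a$.
\end{lemma}
\begin{proof}
The cokernel of the left arrow is the sum of the $Q(U_J)\otimes\Omega_J$ with
$J\ne\emptyset$, and so it is acyclic. For $Q=\Alog$ it is also acyclic for $\db$
and for $\partial$. Hence its subcomplexes $F^a$ and $\Fb^a$ are acyclic.

For the right arrow we use induction on $|I|$, for all $X$ and $Z_*$ at once. If
$I=\emptyset$, both sides vanish. Let $i\notin I$. Evaluations at different
indices commute, so $e_i(B_I)\subset B'_I$. If $b\in B'_I$, then $t_ib\in B_I$
and $e_i(t_ib)=b$. Therefore $e_i(B_I)=B'_I$. It follows that the bottom row of
the commutative diagram
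\[
\begin{tikzcd}
Q(V_{I\cup\{i\}})\arrow[r]\arrow[d]&Q(V_I)\oplus Q(U_i)\arrow[r]\arrow[d]&
Q(V_I\cap U_i)\arrow[d]\\
B/B_{I\cup\{i\}}\arrow[r]&B/B_I\oplus B'\arrow[r]&B'/B'_I
\end{tikzcd}
\]
is a short exact sequence; its maps are $b\mapsto(b,e_ib)$ and
$(b,b')\mapsto e_ib-b'$. The top row has acyclic total complex by
Lemma~\ref{lemma:mv}. The middle and right vertical arrows are
quasi-isomorphisms, by induction and by the first paragraph. Hence so is the left
one. For $Q=\Alog$ the same reasoning applies after the exact functors $F^a$ and
$\Fb^a$.
\end{proof}

\begin{cor}\label{cor:compare}
The natural maps
$T\otimes\C\to\Kos(B(\Asm))\leftarrow\Kos(B(\Alog))$ are equivalences.
\end{cor}
\begin{proof}
The map $A\to\Asm(X)\subset B(\Asm)$ sends $A_i$ into $B_i$, which defines the
first arrow. Consider the maps $A\otimes\C\to B(\Asm)\leftarrow B(\Alog)$ and the
induced maps of the quotients by the $I$-th ideals. By
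Proposition~\ref{prop:koszul} and Lemma~\ref{lemma:square}, on cohomology they
are the comparison isomorphisms of Section~\ref{sect:prelim} for $X$ and for
$V_I$. By the five lemma the maps of the $I$-th ideals are quasi-isomorphisms too.
\end{proof}

\section{Rational homotopy type of the complement}\label{sect:main}
In this section $(X,Z_*)$ is an arrangement. We check that the bigraded ideals
are pure, and then assemble the proofs of the two theorems.

\subsection{Purity}

\begin{prop}\label{prop:pure}
For $Q=\Alog$ every bicomplex $B_I$ is pure.
\end{prop}
\begin{proof}
Let $\rho_n\colon H^n(X)\to H^n(V_I)$ be the restriction. The mixed Hodge
structure $\coker\rho_{n-1}$ is a subobject of $H^n_{Z_I}(X)$, and $\ker\rho_n$
is a quotient of it. So both are pure of weight $n$.

By Lemma~\ref{lemma:square} and Theorem~\ref{thrm:burgos}, the map
$H^n(F^aB)\to H^n(F^a(B/B_I))$ is $F^a\rho_n$. Since $F^a$ is exact on mixed
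Hodge structures, the long exact sequence of $F^aB_I\subset F^aB$ breaks into
short exact sequences
\[
0\to F^a\coker\rho_{n-1}\to H^n(F^aB_I)\to F^a\ker\rho_n\to0 .
\]
The same holds for $\Fb^b$. Both sequences map to the one for $F^0B_I=B_I$. If
$a+b=n+1$, then $F^a\oplus\Fb^b$ maps isomorphically onto the complexification of
any pure Hodge structure of weight $n$. The five lemma now shows that
$H^n(F^aB_I)\oplus H^n(\Fb^bB_I)\to H^n(B_I)$ is bijective.
\end{proof}

\begin{exmpl}
Let $X=\mathbb P^1$ and $Z_1=\{\infty\}$. The function $h=\log(1+|z|^2)$ lies in
$\Alog(U_1)$, and $\partial\db h$ extends smoothly to $X$. So
$\partial\db\bigl((1-t_1)h\bigr)$ lies in $B_1$. It is a cocycle of type $(1,1)$
whose class spans $H^2_{Z_1}(X)\otimes\C$.
\end{exmpl}

\subsection{The cubical model}

\begin{proof}[Proof of Theorem~\ref{thrm:A}]
Take the spectral sequence of the column filtration of $T$. It is multiplicative
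and functorial. By Proposition~\ref{prop:koszul} it has the stated first page and
converges to $H^*(U;\Q)$. This proves parts 1 and 2.

Put $G=\Kos(B(\Asm))$ and $G_{\log}=\Kos(B(\Alog))$. On $G_{\log}$ the operator
$\partial$ is a derivation which anticommutes with $d$ and $\delta$. So its
kernel $K$ is a double subalgebra, and $\im\partial$ is an ideal of $K$ stable
under $d$ and $\delta$. By Corollary~\ref{cor:compare}, and by
Lemma~\ref{lemma:ddbar} applied to each of the pure bicomplexes $B_I$, we have
functorial equivalences
\begin{equation}\label{eq:zigzag}
T\otimes\C\xrightarrow{\ \alpha\ }G\xleftarrow{\ \beta\ }K
\longrightarrow K/\im\partial .
\end{equation}
The last term has $d=0$. Passing to $H_d$ in \eqref{eq:zigzag} identifies it with
$E_1\otimes\C$.

To descend to $\Q$, form the homotopy fibre product
\[
M=\bigl\{(x,\gamma,z)\in T\times G[s,ds]\times K\ :\
\gamma|_{s=0}=\alpha(x),\ \gamma|_{s=1}=\beta(z)\bigr\}.
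\]
Here $s$ and $ds$ have bidegrees $(0,0)$ and $(0,1)$ and are killed by $\delta$.
Then $M$ is a double algebra over $\Q$. The projection $M\to T$ is onto, and its
kernel is the homotopy fibre of the equivalence $\beta$. So this projection is an
equivalence, and $H_d(M)=E_1$.

Let $\varphi$ be the composite $M\to K\to E_1\otimes\C$. If $(x,\gamma,z)$ is
$d$-closed, then $\alpha(x)$ and $\beta(z)$ are $d$-cohomologous, and therefore
$\varphi(x,\gamma,z)=[x]$. Proposition~\ref{prop:descent} now provides
equivalences of rational double algebras
\[
T\longleftarrow M\longleftarrow R\longrightarrow E_1 ,
\]
all functorial in the arrangement. The last double algebra has $d=0$, so its
spectral sequence has $d_r=0$ for $r\ge2$. This proves part 3. Passing to total
cdga's and composing with $T\to\APL(U)$ proves part 4.
\end{proof}

\begin{rmrk}
The compactness of $X$ and the smoothness of the $Z_I$ were used only in the
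first paragraph of the proof of Proposition~\ref{prop:pure}. So
Theorem~\ref{thrm:A} holds for any closed subvarieties of a smooth variety such
that each $H^n_{Z_I}(X)$, $I\subset N$, is pure of weight $n$. This extension is
also pointed out in \cite{Za}.
\end{rmrk}

\subsection{The lattice model}\label{sect:lattice}
Let $L$ be a finite poset with least element $0$ in which every interval $L[0,x]$
is a geometric lattice. Let $r$ be its rank function and $N$ its set of atoms. A
\emph{locally geometric arrangement} $[X,L]$ assigns smooth closed subvarieties
$L_x$ of the smooth compact variety $X=L_0$ to the elements $x\in L$, reversing
the order. We require that each $I\subset N$ satisfies one of two conditions:
\begin{enumerate}
\item $I$ has no upper bound, and $\bigcap_{i\in I}L_i=\emptyset$;
\item $I$ has a least upper bound $\vee I$, and $\bigcap_{i\in I}L_i=L_{\vee I}$.
\end{enumerate}
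A morphism is a regular map $f\colon X'\to X$ together with a map
$\sigma\colon L\to L'$ preserving ranks and joins, such that
$f^{-1}L_x\subset L'_{\sigma(x)}$. The locally geometric arrangements of
\cite{Za} and their morphisms are of this form. Setting $Z_i=L_i$ for $i\in N$
gives, functorially, an arrangement with the same complement.

The Orlik--Solomon algebra of $L[0,x]$ is the Grassmann algebra on its atoms
modulo the ideal generated by the $\delta\nu_I$ with $r(\vee I)<|I|$. By
\cite[\S2]{OS} it is the direct sum of the subspaces $\OS_y$, $y\le x$, spanned by
the $\nu_I$ with $\vee I=y$. The space $\OS_y$ lies in degree $-r(y)$ and depends
only on $L[0,y]$. Let $\delta_{yx}\colon\OS_x\to\OS_y$ be the components of
$\delta$, and let $g_{yx}\colon H^*_{L_x}(X)\to H^*_{L_y}(X)$ enlarge the support.
The differential of $E_1(L)$ is $\sum g_{yx}\otimes\delta_{yx}$. Its product
combines the cup product with $\OS_x\otimes\OS_y\to\OS_{x\vee y}$, and is zero if
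$x\vee y$ does not exist.

\begin{proof}[Proof of Theorem~\ref{thrm:B}]
Let $D_x\subset\Lambda$ be the span of the $\nu_I$ with $\vee I=x$. Give it the
differential obtained from $\delta$ by discarding the terms with a smaller join.
As a graded space $E_1=\bigoplus_xH^*_{L_x}(X)\otimes D_x$, and the projections
$D_x\to\OS_x$ define a functorial cdga map $E_1\to E_1(L)$. By
Theorem~\ref{thrm:A} it suffices to show that this map is a quasi-isomorphism.
Filtering by $r(x)$ reduces the claim to each projection $D_x\to(\OS_x,0)$.

That case is \cite[Theorem 3.1]{FY}, and it follows by induction on $r(x)$. For
$x=0$ both sides are $\Q$. For $x>0$ the complexes
$(\bigoplus_{y\le x}D_y,\delta)$ and $(\bigoplus_{y\le x}\OS_y,\delta)$ are both
contracted by multiplication by $\nu_i$, for any atom $i\le x$. By induction and
the rank filtration, the projection is a quasi-isomorphism on the subcomplexes
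indexed by $y<x$. Hence it is a quasi-isomorphism on the quotients, which are
$D_x$ and $\OS_x$.
\end{proof}

\end{document}
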